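\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\tens}{\mathcal E}
\newcommand{\Kui}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}

\allowdisplaybreaks[1]
\title[Critical depth of random Clifford codes]{Random Clifford codes in one dimension. Critical depth at the erasure capacity}
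\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider quantum codes on a ring of $N$ qubits encoded by a brickwork circuit of random two-qubit Clifford gates. We express the number of logical operators lost to an erasure through a one-dimensional variational problem. At the channel capacity and at depth $\tau\sqrt N$, we deduce that the recovery probability converges to its random matrix value times the distribution function of the range of a Brownian bridge. This proves the scaling law proposed by Gullans--Krastanov--Huse--Jiang--Flammia and identifies its scaling function. We also find the sharp depth threshold for rates approaching the capacity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{The model}
Random Clifford circuits are a basic source of quantum error-correcting codes with geometrically local encoders. They can be described entirely by linear algebra over $\FF_2$. Let $\Lambda=\ZZ/N\ZZ$ with $N$ even. The Pauli operators supported on $A\subset\Lambda$, taken modulo phases, form the symplectic space $V_A=\bigoplus_{x\in A}\FF_2^2$. A \emph{gate} is an element of $\Sp_4(\FF_2)$ acting on two neighboring sites. A \emph{layer} consists of one gate on each pair $\{2i-1,2i\}$, or of one gate on each pair $\{2i,2i+1\}$. A \emph{circuit of depth $d$} is a product of $d$ layers of alternating types. In a \emph{random circuit}, the gates are independent and uniform.

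Fix a rate $R\in(0,1)$ and a set $\LL\subset\Lambda$ of about $RN$ logical sites. Let $Z\subset V_\Lambda$ be spanned by one nonzero vector at each site outside $\LL$. A random circuit $g$ of depth $d$ produces the code with stabilizer $gZ$. If the sites of a set $E$ are erased, then the number of independent logical operators that are lost is
\begin{equation}\label{eq:loss}
r=\dim(gZ^\perp\cap V_E)-\dim(gZ\cap V_E),
\end{equation}
and the optimal decoder succeeds with probability $2^{-r}$; see \cite{Gullans}. We call $r$ the \emph{loss} and $\EE\,2^{-r}$ the \emph{recovery probability}. We write
\[
p=\frac{1-R}{2},\qquad \sigma^2=4p(1-p)=1-R^2,\qquad \delta=2|E|-|\Lambda\setminus\LL|.
\]
Here $p$ is the erasure probability at which the channel capacity equals $R$ \cite{BDS}, and $\delta$ is the number of unknowns minus the number of checks.

Let us review what is known about codes of this kind. Brown--Fawzi~\cite{BrownFawzi} showed that random circuits of polylogarithmic depth without geometric constraints give good codes. Geometrically local encoders were studied by Gullans--Krastanov--Huse--Jiang--Flammia~\cite{Gullans} for erasures, and by Darmawan--Nakata--Tamiya--Yamasaki~\cite{Darmawan} for Pauli noise. Both papers gave evidence that logarithmic depth is enough at a fixed distance from the threshold. Finite-depth corrections to the transition were also studied by Sauliere et al.~\cite{Sauliere}.

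Rigorous results in one dimension are due to Liu--Du--Liu--Ma~\cite{Liu} and Kroll--Helsen~\cite{KrollHelsen}. They proved that brickwork circuits of logarithmic depth correct erasures of probability $e$ at rates below $1-\log_2(1+3e)$. For circuits made of two layers of large blocks, \cite{Liu} reaches every fixed rate below the capacity $1-2e$.

At the capacity itself, a different picture was proposed in \cite{Gullans}. For a deep circuit, the loss should be distributed as the nullity of a large uniform binary matrix, which gives the failure probability $0.38968\ldots$ when $\delta=0$. In one dimension, this value should only be reached beyond depth $\sqrt N$. On the basis of simulations and an Imry--Ma argument, the authors of \cite{Gullans} put forward the scaling law
\begin{equation}\label{eq:prediction}
-\log\bigl(1-\EE\,2^{-r}\bigr)\approx f_{1c}\bigl(d/\sqrt N\bigr),\qquad N\to\infty,
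\end{equation}
for a uniformly random set $E$ with $\delta=0$ and some function $f_{1c}$.

In this paper we \emph{prove \eqref{eq:prediction} and compute $f_{1c}$} (Theorem~\ref{thm:intro-capacity}). The proof goes through a description of the loss for deterministic erasure patterns (Theorem~\ref{thm:intro-general}), which also gives a sharp depth threshold below the capacity (Theorem~\ref{thm:intro-gap}). Throughout, we assume that
\begin{equation}\label{eq:depth}
N\to\infty,\qquad d\ge\log^3N.
\end{equation}

We use the domain-wall expansion for random circuits \cite{NVH,Dalzell}, as do \cite{Liu,KrollHelsen}. However, the constants obtained by averaging over all gates are not expected to be those of a typical circuit; see Zhou--Nahum~\cite{ZhouNahum}. We therefore average only over thin slabs at the two ends of the circuit, and we control the remaining gates by submodularity and a concentration inequality.

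\subsection{The line tension}
Our results involve one constant depending on $R$. Let $h$ be a random circuit of depth $d$ on $\ZZ$, viewed as a state on its inputs and outputs. Let $S_h(x,y)$ be the entanglement entropy of the inputs $\le x$ together with the outputs $\le y$; a linear-algebraic definition is given in Section~\ref{sec:entropy}. Set
\begin{equation}\label{eq:Gamma}
\tens(v)=\lim_{d\to\infty}\frac1d\,\EE S_h(0,\lfloor vd\rfloor),\qquad
\Gamma=\min_{v}\bigl(\tens(v)+Rv\bigr).
\end{equation}
In the membrane theory of entanglement growth \cite{NRVH,JHN}, the function $\tens$ is the \emph{line tension}, and $\Gamma$ is the entropy production rate at entropy density $R$. In Proposition~\ref{prop:tension} we verify that the limit exists and that
\begin{equation}\label{eq:Gamma-bounds}
0<\log_2\frac1\rho\le\Gamma\le\frac35(1-R),\qquad\text{where }\ \rho=\frac25\bigl(2^R+2^{-R}\bigr).
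\end{equation}
We do not have a closed formula for $\Gamma$. The two bounds are asymptotically equal as $R\to1$. For $R=1/2$, the case simulated in \cite{Gullans}, they give $0.236<\Gamma\le0.3$.

\subsection{Deterministic erasure patterns}
Put $\ell=\min(d,N)$. We call a sequence of pairs $(\LL,E)$ \emph{regular} if, with the maximum taken over arcs $I$ of $\Lambda$,
\begin{equation}\label{eq:regular}
\max_{|I|\le\ell}\Bigl(\bigl||\LL\cap I|-R|I|\bigr|+\bigl||E\cap I|-p|I|\bigr|\Bigr)=o(\ell).
\end{equation}
A \emph{wall} of a set $C$ is a bond with exactly one endpoint in $C$, and $\partial C$ is the set of walls. Define
\begin{equation}\label{eq:DU}
D(C)=2|E\cap C|-|C\setminus\LL|,\qquad
U(\gamma)=\max_{C\subset\Lambda}\bigl(D(C)-\gamma|\partial C|\bigr),\qquad
M=\max_{I}D(I),
\end{equation}
where the last maximum is over proper arcs. Thus $-U(\gamma)$ is the ground-state energy of an Ising chain in the field created by the erasures. Note that
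\begin{equation}\label{eq:U-M}
U(\gamma)\ge\max(0,\,\delta,\,M-2\gamma),\qquad\text{and}\qquad U(\gamma)=\max(0,\delta)\quad\text{if }M\le2\gamma.
\end{equation}
Let $\pi_\delta$ be the limiting law of the dimension of the kernel of a uniform $n\times(n+\delta)$ matrix over $\FF_2$. It is classical (see, e.g., \cite{FulmanGoldstein}) that
\[
\pi_\delta(j)=2^{-j(j-\delta)}\frac{\prod_{i>j}(1-2^{-i})}{\prod_{i=1}^{j-\delta}(1-2^{-i})},\qquad j\ge\max(0,\delta).
\]

\begin{theorem}[Theorem~\ref{thm:general}]\label{thm:intro-general}
Let $(\LL,E)$ be regular, and fix $\eps\in(0,\Gamma)$.

(a) For every $j\ge1$,
\begin{equation}\label{eq:general}
\PP\bigl(r\ge U((\Gamma+\eps)d)\bigr)\longrightarrow1,\qquad
\limsup_{N\to\infty}\PP\bigl(r\ge U((\Gamma-\eps)d)+j\bigr)\le2^{1-j}.
\end{equation}

(b) Suppose that $M\le2(\Gamma-\eps)d$. If $\delta\to-\infty$, then $\PP(r=0)\to1$. If $\delta$ is fixed, then the law of $r$ converges to $\pi_\delta$.
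\end{theorem}

Informally, an arc can borrow $\Gamma d$ checks across each of its ends. As long as no arc needs more than this, the code behaves as a random matrix.

\subsection{Random erasures}
From now on in the introduction, the logical sites are \emph{evenly spaced}, meaning that $|\LL\cap I|-R|I|$ is bounded uniformly over arcs and over $N$. Random erasures are independent of the circuit. Let $\beta$ be a standard Brownian bridge, regarded as a function on the circle $\mathbb R/\ZZ$. Its range has the Kuiper distribution \cite{Kuiper}
\[
\Kui(x)=\PP(\max\beta-\min\beta\le x)=\sum_{k\in\ZZ}(1-4k^2x^2)e^{-2k^2x^2},\qquad 0<x<\infty,
\]
with $\Kui(0)=0$ and $\Kui(\infty)=1$. The next theorem is our main result.

\begin{theorem}[Theorem~\ref{thm:capacity}]\label{thm:intro-capacity}
Let $E$ be uniform among the sets with a fixed value of $\delta$, and let $d/\sqrt N\to\tau\in[0,\infty]$. Then, for every $j\ge0$,
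\begin{equation}\label{eq:capacity}
\PP(r=j)\longrightarrow\Kui\Bigl(\frac{2\Gamma\tau}{\sigma}\Bigr)\pi_\delta(j).
\end{equation}
If $0<\tau<\infty$, then also
\begin{equation}\label{eq:capacity-loss}
\frac r{\sqrt N}\Longrightarrow\sup\sum_i\bigl(\sigma\beta(y_i)-\sigma\beta(x_i)-2\Gamma\tau\bigr),
\end{equation}
where the supremum is over finite, possibly empty, families of disjoint arcs $[x_i,y_i]$ of the circle.
\end{theorem}

In particular, the random matrix law holds if and only if $d/\sqrt N\to\infty$. Since $\sum_j2^{-j}\pi_0(j)=0.6103\ldots$, the scaling law \eqref{eq:prediction} holds with
\[
f_{1c}(\tau)=-\log\Bigl(1-(0.6103\ldots)\,\Kui\bigl(2\Gamma\tau/\sqrt{1-R^2}\bigr)\Bigr).
\]
The next result covers rates that approach the capacity from outside the Gaussian window.

\begin{theorem}[Theorem~\ref{thm:gap}]\label{thm:intro-gap}
Let the sites be erased independently with probability $p-\Delta$, where $\Delta\downarrow0$ and $N\Delta^2\to\infty$. Set
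\begin{equation}\label{eq:dstar}
d_*=\frac{1-R^2}{8\Gamma}\cdot\frac{\ln(N\Delta^2)}{\Delta}.
\end{equation}
For fixed $\eps>0$, the recovery probability tends to $1$ if $d\ge(1+\eps)d_*$, and to $0$ if $d\le(1-\eps)d_*$.
\end{theorem}

\textbf{Further questions.}
Because of \eqref{eq:depth}, we do not obtain the sharp constant in the logarithmic depth needed at a fixed distance from the capacity. Large deviations of the circuit should matter there. We also do not treat Pauli noise.

\section{Preliminaries}\label{sec:preliminaries}

Constants in $O(\cdot)$ may depend on $R$. For a function $\alpha$ on sites, we write $\alpha(A)=\sum_{x\in A}\alpha(x)$.

\subsection{Entropy of a circuit}\label{sec:entropy}
Let $h$ be a symplectic map on a finite set of sites. For a set $A$ of inputs and a set $B$ of outputs, define
\[
S_h(A,B)=|A|+|B|-\dim(hV_A\cap V_B),\qquad z(A,B)=|B\setminus A|-|A\setminus B|.
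\]
This is the usual formula for the entropy of a stabilizer state \cite{Fattal}.

\begin{lemma}\label{lem:entropy}
(a) $S_{h'h}(A,C)\le S_h(A,B)+S_{h'}(B,C)$ and $S_h(A,B)\ge|z(A,B)|$. Changing one site of $A$ or $B$ changes $S_h(A,B)$ by at most one.

(b) $S_h(A,B)=S_h(A^c,B^c)$.

(c) $S_h$ is submodular on the disjoint union of the inputs and the outputs.
\end{lemma}

\begin{proof}
The number $2S_h(A,B)$ is the distance between $hV_A$ and $V_B$ in the metric $\dim X+\dim Y-2\dim(X\cap Y)$ on subspaces, which gives (a). Part (b) follows from $(hV_A+V_B)^\perp=hV_{A^c}\cap V_{B^c}$. Part (c) follows from $S_h(A,B)=\dim(hV_A+V_B)-|A|-|B|$.
\end{proof}

With $P_A$ denoting the projection onto $V_A$, we can also write
\begin{equation}\label{eq:rank}
S_h(A,B)=\rank(P_{B^c}hP_A)+z(A,B).
\end{equation}
A circuit of depth $d$ and its inverse connect only sites at distance at most $d$. Hence \eqref{eq:rank} defines $S_h(A,B)$ for a circuit on $\ZZ$, provided that $A\sd B$, $\partial A$ and $\partial B$ are finite. Its value does not change if we restrict the gates and the sets to a long segment, so Lemma~\ref{lem:entropy} still applies. We put $S_h(x,y)=S_h((-\infty,x],(-\infty,y])$. By \eqref{eq:rank} and Lemma~\ref{lem:entropy}(b),
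\begin{equation}\label{eq:light-cone}
S_h(x,y)=|y-x|\qquad\text{if }|y-x|\ge d.
\end{equation}
In all cases, $S_h(x,y)$ depends only on the gates within distance $3d$ of $x$.

Now let $h$ be a circuit of depth $d$ on a ring. We use the same letter for its periodic lift to $\ZZ$. The walls of $A$ and $B$ together cut the ring into arcs, and we call such an arc a \emph{long gap} if it has at least $8d$ sites. The walls between two consecutive long gaps form a \emph{cluster}. For the $i$-th cluster, let $A_i,B_i\subset\ZZ$ be the sets that agree with $A,B$ around the cluster and have no other walls.

\begin{lemma}\label{lem:clusters}
Suppose that there is at least one wall and at least one long gap, and that $A$ and $B$ coincide on every long gap. Then
\[
S_h(A,B)=\sum_iS_h(A_i,B_i),\qquad z(A,B)=\sum_iz(A_i,B_i).
\]
\end{lemma}

\begin{proof}
The second identity is clear. A nonzero entry of $P_{B^c}hP_A$ connects sites $x\in A$ and $y\notin B$ at distance at most $d$. They cannot lie in the same long gap, so both are within distance $d$ of the arc spanned by one cluster. Hence the matrix is block diagonal with blocks $P_{B_i^c}hP_{A_i}$, and we apply \eqref{eq:rank}.
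\end{proof}

\subsection{Domain walls}\label{sec:walls}
We recall the expansion of \cite{NVH,Dalzell} in terms of subspaces. Circuits act on functions on $V_\Lambda$ so that $h\ind_X=\ind_{hX}$. We use the counting inner product and put
\[
e_A=2^{-|A|}\ind_{V_A},\qquad f_X(A)=\langle\ind_X,e_A\rangle=2^{-|A|}|X\cap V_A|.
\]
Then $\langle e_A,e_B\rangle=2^{-|A\sd B|}$ and $\langle he_A,e_B\rangle=2^{-S_h(A,B)}$. For all subspaces $X,Y$,
\begin{equation}\label{eq:f-basic}
f_X(A)\le2^{|A\sd B|}f_X(B),\qquad f_X(A)f_Y(A)\le|X\cap Y|.
\end{equation}
If $h$ is a layer and no wall of $A$ lies inside a gate of $h$, then $f_{hX}(A)=f_X(A)$. Moving the walls out of the gates and back, we see that for every layer $h$,
\begin{equation}\label{eq:one-layer}
f_{hX}(A)\le4^{|\partial A|}f_X(A).
\end{equation}

A uniform gate $u$ on a pair $\gamma$ sends each nonzero vector of $V_\gamma$ to a uniform nonzero vector. It fixes $e_A$ unless $|A\cap\gamma|=1$, in which case
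\begin{equation}\label{eq:gate}
\EE\,ue_A=\tfrac25\bigl(e_{A\setminus\gamma}+e_{A\cup\gamma}\bigr).
\end{equation}
Thus, for a random circuit $t$ of depth $s$, we have $\EE\,te_A=\sum_BT_s(A,B)e_B$, where $T_s(A,B)$ is a sum over \emph{histories} of the walls. In each layer, every wall inside a gate makes one step to the left or to the right, with weight $2/5$. Walls arriving at the same bond annihilate in pairs. From the second layer on, every wall is inside a gate. Since the number of walls never increases,
\begin{equation}\label{eq:many-walls}
\sum_{B:\,|\partial B|>k}T_s(A,B)\le(4/5)^{k(s-1)}.
\end{equation}
Since $\frac25(2+\frac12)=1$, the total weight of all walks of one wall with $j$ steps and displacement $z$ is at most
\begin{equation}\label{eq:walk}
\min\bigl\{2^{-|z|},(4/5)^j\bigr\}.
\end{equation}

The inverse of a random circuit is again a random circuit. Moreover, the law of a random circuit is unchanged if it is preceded by independent uniform elements of $\Sp_2(\FF_2)$ at all sites. Hence, before applying $\EE\,t$ to a function, we may replace the function by its average over these elements, which we call its \emph{one-site average}. On a single site, let $e_0,e_1$ correspond to the empty and the full set. The indicators of the zero vector, of a nonzero vector, and of a line then have the averages
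\begin{equation}\label{eq:one-site}
e_0,\qquad\tfrac23e_1-\tfrac13e_0,\qquad\tfrac23e_0+\tfrac23e_1,
\end{equation}
respectively.

\section{The line tension}\label{sec:tension}
A single weak place in the circuit could make the code fail. We therefore need the approximation $S_h(x,y)\approx d\,\tens((y-x)/d)$ to hold at all positions simultaneously. This section provides the necessary concentration.

\subsection{A comparison inequality}
In this subsection we work on a ring of $n$ sites. Let $h$ be a deterministic product of at most $L$ layers, and let $t$ be a random circuit of depth $s=8L\le n$. We show that applying $th$ to a subspace cannot substantially increase its intersection with another one.

\begin{lemma}\label{lem:comparison}
For every subspace $X$ and every set $C$, we have $\EE f_{thX}(C)\le n^{3|\partial C|}f_X(C)$.
\end{lemma}

\begin{proof}
Expanding $\EE\,t^{-1}e_C$, we obtain $\EE f_{thX}(C)=\sum_BT_s(C,B)f_{hX}(B)$. Attach a marker to each wall of $C$ and follow it along a history. When two walls annihilate, leave their markers where they met. If three walls meet in the first layer, let the one that did not move survive. For each marker, record its number of steps, its displacement $z$, and whether it survives. Give it the cost $2L$ if it survives and $|z|<L$, and the cost $|z|$ otherwise. We claim that
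\begin{equation}\label{eq:cost}
f_{hX}(B)\le2^{\text{total cost}}f_X(C).
\end{equation}

Starting from $B$, we move the markers back. Each step changes the set at one site, and so costs a factor of at most $2$ by \eqref{eq:f-basic}. At all times, the walls are the bonds carrying an odd number of markers. Remove the layers of $h$ one by one. Before each removal, move every surviving marker that lies inside a gate by one step, in the direction opposite to its $z$ (to the left if $z=0$). The other markers sit in pairs, so the removal does not change $f$. When all layers are removed, return every marker to its starting point, which restores $C$. A surviving marker with $|z|<L$ has made at most $2L$ steps, and any other marker has made $|z|$ steps. This proves \eqref{eq:cost}.

A surviving wall makes at least $s-1\ge7L$ steps in the history, and $(4/5)^{7L}4^L\le1$. By \eqref{eq:walk} and \eqref{eq:cost}, the histories with given records thus contribute at most $f_X(C)$ in total. Each marker has at most $2(s+1)(2s+1)\le n^3$ possible records.
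\end{proof}

To pass from $V_C$ to an arbitrary subspace, we need to bound the signed coefficients of $\EE\ind_{thX}$. We isolate one coefficient by prescribing a few sites, in the spirit of the partial identification of Wigderson--Yehudayoff~\cite{WY}.

\begin{proposition}\label{prop:comparison}
For all subspaces $X,Y$, we have $\EE|thX\cap Y|\le n^{O(n/s)}|X\cap Y|$.
\end{proposition}

\begin{proof}
By \eqref{eq:one-site}, the one-site average of $\ind_{hX}$ is a combination of the $e_A$ whose coefficients have absolute sum at most $|X|\le4^n$. Write $\phi=\EE\ind_{thX}=\sum_Ac(A)e_A$ and $k=\lceil20n/s\rceil$. By \eqref{eq:many-walls},
\begin{equation}\label{eq:tail}
\sum_{|\partial A|>k}|c(A)|\le2^{-n}.
\end{equation}
Among the sets with at most $k$ walls, let $C$ maximize $(4n)^{|\partial C|}|c(C)|/f_X(C)$. Let $P$ consist of the endpoints of the walls of $C$ and of the site $0$. With $C_x=\ind_C(x)$, define
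\[
\lambda=\bigotimes_{x\in P}\tfrac43\bigl(e_{C_x}-\tfrac12e_{1-C_x}\bigr)\otimes\bigotimes_{x\notin P}e_{C_x}.
\]
Then $\langle e_A,\lambda\rangle$ equals $2^{-|A\sd C|}$ if $A$ and $C$ agree on $P$, and vanishes otherwise. Expanding $\lambda$ and using \eqref{eq:f-basic} and Lemma~\ref{lem:comparison}, we get
\[
|\langle\phi,\lambda\rangle|\le(8/3)^{|P|}\,\EE f_{thX}(C)\le n^{O(k)}f_X(C).
\]

A set $A\ne C$ agreeing with $C$ on $P$ has all the walls of $C$ and some number $j\ge1$ of additional walls, which determine it. If $|\partial A|\le k$, then the choice of $C$ and \eqref{eq:f-basic} give $|c(A)|2^{-|A\sd C|}\le(4n)^{-j}|c(C)|$. These sets therefore contribute at most $\sum_{j\ge1}4^{-j}|c(C)|=|c(C)|/3$ to $\langle\phi,\lambda\rangle$. The sets with more than $k$ walls contribute at most $2^{-n}\le f_X(C)$. Hence $|c(C)|\le n^{O(k)}f_X(C)$. By the choice of $C$, it follows that
\[
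|c(A)|\le n^{O(k)}f_X(A)\qquad\text{whenever }|\partial A|\le k.
\]
There are $n^{O(k)}$ such sets. Since $\EE|thX\cap Y|=\sum_Ac(A)f_Y(A)$ and $f_Y\le2^n$, the claim follows from \eqref{eq:f-basic} and \eqref{eq:tail}.
\end{proof}

\subsection{Concentration}

\begin{proposition}\label{prop:concentration}
There is $\kappa>0$ such that, for a random circuit $h$ of depth $d\ge2$ on $\ZZ$, all $x,y\in\ZZ$ and all $\theta>0$,
\[
\PP\bigl(|S_h(x,y)-\EE S_h(x,y)|\ge\theta d\bigr)\le2\exp\bigl(-\kappa\theta^2\sqrt d/\log^2d\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:light-cone}, we may assume that $|x-y|\le d$. Let $g$ be a random circuit of depth $d$ on a ring of $n=20d$ sites, and let $A=(x-10d,x]$ and $B=(y-10d,y]$. By Lemma~\ref{lem:clusters}, $S=S_g(A,B)$ is a sum of two independent variables, one of which has the law of $S_h(x,y)$. By Jensen's inequality, it suffices to prove that
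\begin{equation}\label{eq:mgf}
\EE e^{\lambda(S-\EE S)}\le\exp\bigl(O(\lambda^2d^{3/2}\log^2d)\bigr),\qquad\lambda\in\mathbb R.
\end{equation}

Reveal $g$ in $O(\sqrt d)$ slabs of at most $m=\lceil\sqrt d\,\rceil$ layers. Fix a slab, let $g_+$ be the part of $g$ after it, and put
\[
\Psi(X)=\EE\dim(g_+X\cap V_B).
\]
Two realizations of the slab produce images of $V_A$ of the form $X$ and $h_0X$, where $h_0$ is a product of at most $L=2m$ layers. So \eqref{eq:mgf} follows from the Azuma--Hoeffding inequality once we show that, for all such $X$ and $h_0$,
\begin{equation}\label{eq:increment}
\Psi(h_0X)\le\Psi(X)+O(\sqrt d\log d).
\end{equation}
Append $s=8L$ further random layers to the end of $g_+$. By \eqref{eq:one-layer}, this changes $\Psi(h_0X)$ by $O(s)$. The extended circuit can be written as $g_+'t$, where $t$ consists of its first $s$ layers. Since $s$ is even, $g_+'$ has the law of $g_+$. Condition on $g_+'$ and apply Proposition~\ref{prop:comparison} with $Y=(g_+')^{-1}V_B$. By Jensen's inequality,
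\[
\EE\dim(g_+'th_0X\cap V_B)\le\Psi(X)+O\bigl((n/s)\log n\bigr),
\]
which proves \eqref{eq:increment}.
\end{proof}

\subsection{Typical circuits}

\begin{definition}
A circuit $h$ of depth $d$ on $\ZZ$ is \emph{$\theta$-typical} if
\[
\bigl|S_h(x,y)-d\,\tens((y-x)/d)\bigr|\le\theta d\qquad\text{for all }x,y\in\ZZ.
\]
A circuit on $\Lambda$ is $\theta$-typical if its periodic lift is, or if $N<8d$.
\end{definition}

\begin{proposition}\label{prop:tension}
The limit $\tens$ in \eqref{eq:Gamma} exists, is even and $1$-Lipschitz, and \eqref{eq:Gamma-bounds} holds. If $d\ge\frac12\log^3N$, then for some sequence $\theta\to0$ a random circuit of depth $d$ on $\Lambda$ is $\theta$-typical with probability tending to one.
\end{proposition}

\begin{proof}
Put $u_d(z)=\EE S_h(0,z)$. This function is $1$-Lipschitz. It is even by reflection and Lemma~\ref{lem:entropy}(b). A shift by one site exchanges the two types of layers, so $\EE S_h(x,x+z)$ differs from $u_d(z)$ by at most $2$, for any $x$ and either type of the first layer. Lemma~\ref{lem:entropy}(a) now gives
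\[
u_{d+d'}(z+z')\le u_d(z)+u_{d'}(z')+2.
\]
By Fekete's lemma, $u_d(\lfloor vd\rfloor)/d$ converges. The convergence is uniform in $v$ by the Lipschitz property and \eqref{eq:light-cone}. If $N\ge8d$, each $S_h(x,y)$ has the same law for the periodic lift as for a random circuit on $\ZZ$. Typicality then follows from Proposition~\ref{prop:concentration} and a union bound over $N(2d+1)$ pairs $(x,y)$.

For the lower bound in \eqref{eq:Gamma-bounds}, apply \eqref{eq:gate} on a long segment. There is a single wall, which walks from $0$ to some $x$ in at least $d-1$ steps and then receives the factor $2^{-|z-x|}\le2^{R(z-x)}$. Hence $\EE\,2^{-S_h(0,z)}\le\rho^{d-1}2^{Rz}$, and Jensen's inequality gives $\tens(v)+Rv\ge\log_2(1/\rho)$.

For the upper bound, follow the right end of the support of a nonzero vector through the circuit. Each gate leaves it on its right site with probability $12/15$, so it follows a random walk of speed $3/5$ \cite{NVH}. Let $v>3/5$ and $y=\lfloor vd\rfloor$. Outside an event of exponentially small probability, the images of the $2d$ basis vectors of $V_{(-d,0]}$ are all supported in $(-\infty,y]$. Then $S_h(0,y)=y$ by \eqref{eq:rank}. Thus $\tens(\pm3/5)=3/5$, and we take $v=-3/5$ in \eqref{eq:Gamma}.
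\end{proof}

\section{Sets with many walls}\label{sec:many}
This section is deterministic. We show that the entropies $S_h(x,y)$ of a typical circuit give sharp lower bounds for all other entropies that we need.

\subsection{A rearrangement inequality}
The proof of the next lemma uses the greedy ordering for submodular functions, which goes back to Edmonds~\cite{Edmonds}.

\begin{lemma}\label{lem:rearrangement}
Let $h$ be a $\theta$-typical circuit of depth $d$ on $\ZZ$, where $1/d\le\theta\le1$. Let $A$ and $B$ each differ from $(-\infty,0]$ in finitely many sites. Suppose that their $w=|\partial A|+|\partial B|$ walls lie in an interval of length $8dw$. Then
\[
S_h(A,B)\ge d\,\tens\bigl(z(A,B)/d\bigr)-O(\sqrt\theta\,dw).
\]
\end{lemma}

\begin{proof}
Divide $\ZZ$ into blocks $(im,(i+1)m]$ with $m=\lceil\sqrt\theta\,d\rceil$. Replacing $A$ and $B$ by the unions of the blocks they contain changes $S_h$ and $z$ by at most $mw$. We may thus assume that both sets are unions of blocks, so that $z=z(A,B)$ is a multiple of $m$.

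For a multiple $x$ of $m$, let $H_x$ be the pair $((-\infty,x],(-\infty,x+z])$. Choose $x_0<x_1$ with $x_1-x_0=O(dw)$ and $H_{x_0}\subset(A,B)\subset H_{x_1}$. Go from $H_{x_0}$ to $H_{x_1}$ by adding, alternately, the next input block and the next output block. Every pair in this chain consists of two half-lines. Put
\[
\alpha=d\,\tens((z-m)/d)-d\,\tens(z/d).
\]
By typicality, each input block increases $S_h$ by at least $\alpha-2\theta d$, and each output block by at least $-\alpha-2\theta d$.

Now build $(A,B)$ from $H_{x_0}$ by adding only its own blocks, in the same order. Each block is added to a smaller set than before. By submodularity, the same lower bounds on the increments hold. Since $(A,B)$ and $H_{x_0}$ have the same value of $z$, we add equally many input and output blocks, and the terms $\pm\alpha$ cancel. There are $O(dw/m)$ blocks, so
\[
S_h(A,B)\ge S_h(x_0,x_0+z)-O(\theta d^2w/m)\ge d\,\tens(z/d)-O(\sqrt\theta\,dw).\qedhere
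\]
\end{proof}

\subsection{The variational problem}
Define the following functions on $\Lambda$, extended periodically to $\ZZ$:
\[
a=\ind_\LL,\qquad b=2\cdot\ind_E-1,\qquad\tilde a=a-R,\qquad\tilde b=b+R.
\]
Then $D=a+b=\tilde a+\tilde b$, and
\begin{equation}\label{eq:fields}
f_{Z^\perp}(A)=2^{a(A)},\qquad f_Z(A)=2^{-a(A)},\qquad f_{V_E}(A)=2^{b(A)}.
\end{equation}
Regularity implies that, for some $\theta\to0$ and all intervals $I\subset\ZZ$,
\begin{equation}\label{eq:theta}
|\tilde a(I)|+|\tilde b(I)|\le\theta(|I|+\ell).
\end{equation}
Summing over the components of a set $C\subset\Lambda$, we get
\begin{equation}\label{eq:theta-sets}
|\tilde a(C)|+|\tilde b(C)|\le\theta\bigl(2|C|+d|\partial C|\bigr).
\end{equation}
For a circuit $h$ on $\Lambda$, put
\begin{equation}\label{eq:G}
\begin{aligned}
G_h(A,B)&=a(A)+b(B)-S_h(A,B)\\
&=\dim(hV_A\cap V_B)-|A\setminus\LL|-2|B\setminus E|.
\end{aligned}
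\end{equation}
The last two terms are the codimensions of $Z^\perp\cap V_A$ in $V_A$ and of $V_{E\cap B}$ in $V_B$. Therefore
\begin{equation}\label{eq:G-lower}
\dim(hZ^\perp\cap V_E)\ge\max_{A,B}G_h(A,B).
\end{equation}

\begin{proposition}\label{prop:variational}
Let $h$ be a $\theta$-typical circuit of depth $d$ on $\Lambda$, and assume \eqref{eq:theta}, where $\theta\ge1/d$ is sufficiently small. Then

(a) $G_h(A,B)\le U(\Gamma d)+O(\sqrt\theta\,d)\,(|\partial A|+|\partial B|)$ for all $A,B$;

(b) $\max_{A,B}G_h(A,B)\ge U((\Gamma+5\theta)d)$.
\end{proposition}

\begin{proof}
Write $F=S_h+Rz$. Then $F\ge0$ by Lemma~\ref{lem:entropy}(a), and
\[
G_h(A,B)=\tilde a(A)+\tilde b(B)-F(A,B).
\]

(a) Delete from $A$ all sites at distance more than $d$ from $B$, and vice versa. This does not change $hV_A\cap V_B$, so it can only increase $G_h$ by \eqref{eq:G}. It at most doubles the total number $w$ of walls. After the deletion, each site of either set is within distance $d$ of the other set. Hence $A$ and $B$ coincide on all long gaps.

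If $w=0$, then $A=B\in\{\varnothing,\Lambda\}$ and $G_h(A,B)=D(A)\le U(\Gamma d)$. If $w\ge1$ and there is no long gap, then $N\le8dw$, and the claim follows from $F\ge0$ and \eqref{eq:theta-sets}.

In the remaining case, Lemma~\ref{lem:clusters} gives $F(A,B)=\sum_iF(A_i,B_i)$, and all terms are nonnegative. Call a cluster \emph{odd} if exactly one of the two adjacent long gaps lies in $A$. For an odd cluster with $w_i$ walls, apply Lemma~\ref{lem:rearrangement} to $(A_i,B_i)$ or to the complementary pair. Since $\tens$ is even, in both cases we get
\[
F(A_i,B_i)\ge\Gamma d-O(\sqrt\theta\,dw_i).
\]
Let $C$ be a set that agrees with $A$ on the long gaps, has one wall in each odd cluster, and has no other walls. It differs from $A$ and from $B$ on $O(w)$ arcs of total length $O(dw)$. By \eqref{eq:theta}, $\tilde a(A)+\tilde b(B)\le D(C)+O(\theta dw)$. Altogether,
\[
G_h(A,B)\le D(C)-\Gamma d|\partial C|+O(\sqrt\theta\,dw).
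\]

(b) Let $C$ attain $U(\gamma)$ for $\gamma=(\Gamma+5\theta)d$. If $C$ has no walls, take $A=B=C$. Otherwise, let $I$ be a component of $C$ or of its complement. Flipping $I$ removes two walls, so $|D(I)|\ge2\gamma$. By \eqref{eq:theta}, this forces $|I|\ge10d$ when $\theta$ is small.

Let $v\in[-1,1]$ attain the minimum in \eqref{eq:Gamma}. Take $A=C$, and obtain $B$ by moving each wall of $C$ outward by the signed distance $z=\lfloor vd\rfloor$. Each wall of $C$ gives one cluster, whose contribution to $F(A,B)$ is at most
\[
d\,\tens(z/d)+Rz+\theta d\le(\Gamma+3\theta)d.
\]
Also $\tilde a(A)+\tilde b(B)\ge D(C)-2\theta d|\partial C|$ by \eqref{eq:theta}. Hence $G_h(A,B)\ge D(C)-\gamma|\partial C|$.
\end{proof}

\section{The loss for a deterministic erasure pattern}\label{sec:general}

\subsection{Statement of the result}

\begin{theorem}\label{thm:general}
Assume \eqref{eq:depth} and \eqref{eq:regular}, and fix $\eps\in(0,\Gamma)$.

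(a) The loss $r$ satisfies the bounds \eqref{eq:general}.

(b) Let $M\le2(\Gamma-\eps)d$. Then $\PP(r=0)\to1$ if $\delta\to-\infty$, and $\PP(r=j)\to\pi_\delta(j)$ for all $j$ if $\delta$ is fixed.
\end{theorem}

The lower bound on the kernel is already contained in Proposition~\ref{prop:variational}(b). For the upper bound, we show that random layers at the two ends of the circuit penalize every wall by more than the error term in Proposition~\ref{prop:variational}(a).

\subsection{Surviving walls}
Separating the walls that survive from those that annihilate is an idea of Dalzell--Hunter-Jones--Brand\~ao~\cite{Dalzell}, also used in \cite{KrollHelsen}. We need a version with no loss for the empty and the full set.

\begin{lemma}\label{lem:survivors}
Let $\phi$ be a nonnegative combination of the $e_A$, and let $t$ be a random circuit of depth $s$. Suppose that a function $\alpha$ on $\Lambda$ and numbers $K\ge0$, $\mu\in\{R,-R\}$ satisfy
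\[
\langle\phi,e_C\rangle\le2^{\alpha(C)+K|\partial C|},\qquad\bigl|\alpha(I)-\mu|I|\bigr|\le K
\]
for all $C\subset\Lambda$ and all intervals $I\subset\ZZ$ with $|I|\le s$. Then $\EE\,t\phi=\sum_Ac(A)e_A$, where
\[
0\le c(A)\le2^{\alpha(A)}\bigl(2^{2K+1}\rho^{s-1}\bigr)^{|\partial A|}.
\]
\end{lemma}

\begin{proof}
Write $A\succeq C$ if $A$ agrees with $C$ at both endpoints of every wall of $C$. Write $C'\sim C$ if $C'$ is obtained from $C$ by moving each wall by at most one step, without collisions. Let $T$ be the kernel of one layer, and let $C$ be a union of pairs of this layer. We claim that, for every $A$,
\begin{equation}\label{eq:one-step}
\sum_{B\succeq C}T(A,B)2^{-|B\sd C|}\le\sum_{C'\sim C,\ A\succeq C'}T(C',C)2^{-|A\sd C'|}.
\end{equation}

The left-hand side is a product over the pairs of the layer. Consider a pair on which $A$ and $C$ differ at $i$ sites. If it does not touch a wall of $C$, its factor is $2^{-i}$, because $\frac25(1+\frac14)=\frac12$. If it does, its factor is $1$, $2/5$ or $0$ for $i=0$, $1$ or $2$, respectively. Assume that no factor is zero. For each wall of $C$ having an endpoint at which $A$ and $C$ differ, flip one such endpoint. Call the resulting set $C'$. Each flip moves a wall into a pair, and on that pair $C'$ now agrees with $A$. No pair is changed twice. Hence $C'\sim C$ and $A\succeq C'$. In the term of $C'$ on the right-hand side, the changed pairs have the factor $2/5$ and the other pairs have the factor $2^{-i}$. This proves \eqref{eq:one-step}.

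Let $c_j\ge0$ be the coefficients after $j$ layers, and set
\[
m_j(C)=\sum_{A\succeq C}c_j(A)2^{-|A\sd C|}.
\]
Then $c_s(A)\le m_s(A)$ and $m_0(C)\le\langle\phi,e_C\rangle$. For $j\ge1$, we have $m_j(C)=0$ unless $C$ is a union of pairs of the $j$-th layer. So \eqref{eq:one-step} gives $m_j(C)\le\sum_{C'\sim C}m_{j-1}(C')T(C',C)$ for all $C$.

Iterating, we bound $c_s(A)$ by a sum of $\langle\phi,e_C\rangle$ over histories from $C$ to $A$ without annihilations, each taken with its weight. Read such a history backward from $A$. Every wall makes $s-1$ steps and possibly one more. If its outward displacement is $z$, it contributes at most $\mu z+K$ to $\alpha(C)-\alpha(A)$. Summing freely over the walks, we get the factor $2^{2K}\rho^{s-1}(1+\rho)$ for each wall.
\end{proof}

\subsection{First moment estimates}
We assume \eqref{eq:depth} and \eqref{eq:regular} in this subsection. First we dispose of the second term in \eqref{eq:loss}.

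\begin{lemma}\label{lem:stabilizer}
With probability tending to one, $gZ\cap V_E=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:survivors} to $\phi=\ind_{V_E}$ and $t=g^{-1}$, with $\alpha=b$, $\mu=-R$ and $K=o(d)$. By \eqref{eq:fields}, for some $\kappa>0$,
\[
\EE|gZ\cap V_E|\le\sum_B2^{b(B)-a(B)-\kappa d|\partial B|}.
\]
By \eqref{eq:theta-sets}, the exponent is at most $-R|B|-\kappa d|\partial B|/2$ for large $N$. There are at most $2N^w$ sets with $w$ walls, so the sum is $1+o(1)$.
\end{proof}

The next estimate allows a bounded defect at the end of the circuit, which will be needed for part (b) of the theorem.

\begin{proposition}\label{prop:moment}
Fix $\eps\in(0,\Gamma)$ and $s_0\ge0$. Let $g'$ be obtained from $g$ by deleting a deterministic set of gates in the last $s_0$ layers. There is an event $\mathcal T$ with $\PP(\mathcal T)\to1$ such that
\begin{equation}\label{eq:moment}
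\EE\bigl[\,|g'Z^\perp\cap V_E|\ \big|\ \mathcal T\bigr]\le1+2^\delta+o(1)\,2^{U((\Gamma-\eps)d)}.
\end{equation}
\end{proposition}

\begin{proof}
Write $g'=t_0t_2ht_1$, where $t_0$ consists of the last $s_0$ layers, and $t_1,t_2$ have depth $s=\lfloor\eps d/(5\Gamma)\rfloor$. For large $N$, the depth $d'$ of $h$ satisfies $d'\ge d/2$ and $\Gamma d'\ge(\Gamma-\eps)d$. Let $\mathcal T$ be the event that $h$ is $\theta$-typical. Here $\theta\to0$ so slowly that $\PP(\mathcal T)\to1$ and Proposition~\ref{prop:variational} applies at depth $d'$.

Let $\phi_1$ be the one-site average of $\ind_{Z^\perp}$, and let $\phi_2=\EE\,t_0^{-1}\ind_{V_E}$. By \eqref{eq:one-site} and \eqref{eq:gate}, both are nonnegative combinations of the $e_A$. By \eqref{eq:fields} and \eqref{eq:one-layer},
\[
\langle\phi_1,e_C\rangle=2^{a(C)},\qquad\langle\phi_2,e_C\rangle\le2^{b(C)+2s_0|\partial C|}.
\]
Apply Lemma~\ref{lem:survivors} to both functions, with $K=o(d)$. For some $\kappa>0$ depending only on $R$ and $\eps$, we obtain
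\[
\EE\bigl[\,|g'Z^\perp\cap V_E|\ \big|\ h\bigr]
=\bigl\langle h\,\EE t_1\phi_1,\ \EE t_2^{-1}\phi_2\bigr\rangle
\le\sum_{A,B}2^{G_h(A,B)-\kappa d(|\partial A|+|\partial B|)}.
\]
The four pairs without walls contribute
\[
1+2^\delta+2^{a(\Lambda)-N}+2^{b(\Lambda)-N}=1+2^\delta+o(1).
\]
There are at most $4(2N)^w$ pairs with $w\ge1$ walls. On $\mathcal T$, each of them contributes at most $2^{U(\Gamma d')-\kappa dw/2}$ by Proposition~\ref{prop:variational}(a). Summing over $w$ and using that $U$ is nonincreasing, we get \eqref{eq:moment}.
\end{proof}

\subsection{A uniformly random block}

\begin{lemma}\label{lem:block}
Fix $\delta\in\ZZ$. Let $J$ be a set of $m_1+m_2$ sites, let $J_1\subset J$ have $m_1$ sites, and let $W\subset V_J$ have dimension $2m_2+\delta$. Let $u$ be uniform in $\Sp(V_J)$. As $m_1,m_2\to\infty$, the law of $\xi=\dim(uW\cap V_{J_1})$ converges to $\pi_\delta$, uniformly in $W$.
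\end{lemma}

\begin{proof}
Fix $j$. In a symplectic space of dimension $2n$, there are $(1+o(1))2^{2nj-j(j-1)/2}$ independent $j$-tuples with a prescribed alternating Gram matrix. Indeed, after $i$ vectors are chosen, the conditions on the next one have $2^{2n-i}$ solutions, of which at most $2^i$ lie in their span. By Witt's theorem, the symplectic group is transitive on such tuples. Hence $u$ maps a given independent $j$-tuple into $V_{J_1}$ with probability $(1+o(1))2^{-2m_2j}$. Summing over the tuples in $W$, we obtain the following limit for the Gaussian binomial moments:
\[
\EE\binom{\xi}{j}_{2}\longrightarrow\frac{2^{j\delta}}{|\mathrm{GL}_j(\FF_2)|}=O(2^{j\delta-j^2}).
\]
The kernel of a uniform $n\times(n+\delta)$ matrix has the same limiting moments. All moments stay bounded, so the laws are tight and every subsequential limit has these moments. They determine the law through the identity
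\[
\ind_{\{\xi=i\}}=\sum_{j\ge i}(-1)^{j-i}2^{(j-i)(j-i-1)/2}\binom ji_2\binom\xi j_2,
\]
whose expectation converges absolutely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
By Lemma~\ref{lem:stabilizer}, we may replace $r$ by $\dim X$, where $X=gZ^\perp\cap V_E$.

The first bound in \eqref{eq:general} follows from \eqref{eq:G-lower} and Propositions~\ref{prop:tension} and~\ref{prop:variational}(b). For the second bound, use Proposition~\ref{prop:moment} with $g'=g$. By \eqref{eq:U-M}, the right-hand side of \eqref{eq:moment} is at most $(2+o(1))2^{U((\Gamma-\eps)d)}$, and we apply Markov's inequality. This proves (a).

Now let $M\le2(\Gamma-\eps)d$. If $\delta\to-\infty$, then \eqref{eq:U-M} and \eqref{eq:moment} give $\EE[\,|X|\mid\mathcal T]\le1+o(1)$, so $\PP(X=0)\to1$.

It remains to treat a fixed $\delta$. We will find a nearly uniform block of bounded size at the end of the circuit and apply Lemma~\ref{lem:block} to it. Fix $\eta>0$ and a large integer $m$. Nearest-neighbor gates generate the symplectic group of an arc $J$ of $m$ sites, and a gate is the identity with positive probability. We can therefore choose $s_0$ so that the product of the gates inside $J$ in $s_0$ consecutive random layers is within $\eta$ of uniform in total variation. Fix an integer $Q\ge720^{2s_0}\eta^{-2}$, where $720=|\Sp_4(\FF_2)|$.

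For large $N$, there are $Q$ arcs $J_1,\dots,J_Q$ of length $m$, no two of which meet a common gate, such that
\[
\bigl||E\cap J_i|-pm\bigr|\le2.
\]
Indeed, take $Q$ well separated arcs of length $\lfloor N/(2Q)\rfloor$, and slide a window of length $m$ along each of them. The number of erased sites in the window changes by at most one at each step, and its average is $pm+o(1)$ by \eqref{eq:theta}.

Let $\Omega_i$ be the event that, in the last $s_0$ layers, all gates with exactly one site in $J_i$ are the identity. These events are independent and have probability at least $720^{-2s_0}$. The measure $Q^{-1}\sum_i\PP(\,\cdot\mid\Omega_i)$ has the density $Q^{-1}\sum_i\ind_{\Omega_i}/\PP(\Omega_i)$, whose variance is at most $\eta^2$. It is thus within $\eta$ of $\PP$ in total variation. So it suffices to study $\dim X$ conditionally on one event $\Omega_i$.

Write $J=J_i$, $m_1=|E\cap J|$ and $m_2=m-m_1$. Given $\Omega_i$, we have $g=ug'$. Here $g'$ is obtained by deleting all gates that meet $J$ in the last $s_0$ layers, and $u\in\Sp(V_J)$ is independent of $g'$ and within $\eta$ of uniform. Put
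\[
X^-=g'Z^\perp\cap V_{E\setminus J},\qquad X^+=g'Z^\perp\cap V_{E\cup J}.
\]
The patterns $E\setminus J$ and $E\cup J$ are regular, and their values of $M$ are at most $2(\Gamma-\eps/2)d$ for large $N$. Proposition~\ref{prop:moment} and \eqref{eq:U-M} give, conditionally on events of probability $1-o(1)$,
\[
\EE|X^-|\le1+2^{\delta-2m_1}+o(1),\qquad\EE|X^+|\le1+2^{\delta+2m_2}+o(1).
\]
On the other hand, $|X^-|\ge1$ and $|X^+|\ge2^{\delta+2m_2}$ always hold, the latter by counting dimensions. By Markov's inequality, we have
\[
X^-=0,\qquad\dim X^+=2m_2+\delta
\]
outside an event of probability $2^{\delta-2m_1}+2^{-\delta-2m_2}+o(1)$. In this case $P_J$ is injective on $X^+$, so $W=P_JX^+$ has dimension $2m_2+\delta$. Since $u$ acts only on $V_J$, we have $X=uX^+\cap V_E$, and therefore
\[
\dim X=\dim(uW\cap V_{E\cap J}).
\]
The space $W$ is independent of $u$. By Lemma~\ref{lem:block}, the upper limit of the total variation distance between the law of $\dim X$ and $\pi_\delta$ is at most $2\eta$ plus a quantity that vanishes as $m\to\infty$. Since $\eta$ and $m$ are arbitrary, the theorem follows.\qed

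\section{Random erasures}\label{sec:random}
In this section the logical sites are evenly spaced, and \eqref{eq:depth} holds. For all arcs $I$,
\begin{equation}\label{eq:increments}
D(I)=\sum_{x\in I}\zeta_x+O(1),\qquad\zeta_x=2(\ind_E(x)-p).
\end{equation}
In both models below, the mean erased fraction tends to $p$. Hoeffding's inequality \cite{Hoeffding} holds with or without replacement. It shows that, outside an event of probability $2N^2e^{-2\sqrt\ell}=o(1)$, every count $|E\cap I|$ with $|I|\le\ell$ is within $\ell^{3/4}$ of its mean. This gives \eqref{eq:regular}. Theorem~\ref{thm:general} holds along every regular sequence, and hence uniformly on this event. We may thus apply it conditionally on $E$.

\subsection{At the capacity}

\begin{theorem}\label{thm:capacity}
Let $E$ be uniform among the sets with a fixed value of $\delta$, and let $d/\sqrt N\to\tau\in[0,\infty]$. Then \eqref{eq:capacity} holds. If $0<\tau<\infty$, then \eqref{eq:capacity-loss} holds as well.
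\end{theorem}

\begin{proof}
Let $\beta_N$ be the linear interpolation of $j/N\mapsto D(\{1,\dots,j\})/\sqrt N$. By \eqref{eq:increments} and the invariance principle for sampling without replacement \cite[Theorem~24.1]{Billingsley}, $\beta_N$ converges in law to $\sigma\beta$ in $C[0,1]$. Since arcs may wrap around the ring and $D(\Lambda)=\delta$ is bounded,
\[
M/\sqrt N\Longrightarrow\sigma(\max\beta-\min\beta).
\]
The limit is positive and has a continuous distribution function.

Fix $\eps\in(0,\Gamma)$. On the event $M\le2(\Gamma-\eps)d$, the conditional law of $r$ tends to $\pi_\delta$ by Theorem~\ref{thm:general}(b). On the event $M\ge2(\Gamma+2\eps)d$, Theorem~\ref{thm:general}(a) and \eqref{eq:U-M} give $r\ge2\eps d$ with conditional probability tending to one. The probabilities of these two events converge to $\Kui(2(\Gamma-\eps)\tau/\sigma)$ and $1-\Kui(2(\Gamma+2\eps)\tau/\sigma)$. Letting $\eps\to0$ proves \eqref{eq:capacity}.

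For $f\in C[0,1]$ and $\gamma>0$, let $\mathcal U(f,\gamma)$ be the supremum, over finite unions $C$ of arcs of the circle, of the increment of $f$ on $C$ minus $\gamma|\partial C|$. Then
\[
U(\gamma\sqrt N)=\sqrt N\,\mathcal U(\beta_N,\gamma).
\]
The supremum is finite because $f$ is uniformly continuous. It is convex in $\gamma$, and hence continuous in $\gamma$. If $\|f-f'\|_\infty\le\eta$, then $\mathcal U(f',\gamma+\eta)\le\mathcal U(f,\gamma)+2\eta$. Therefore $\mathcal U$ is jointly continuous. By \eqref{eq:general} and the continuous mapping theorem, $r/\sqrt N$ converges in law to $\mathcal U(\sigma\beta,\Gamma\tau)$, which is \eqref{eq:capacity-loss}.
\end{proof}

\subsection{Below the capacity}

\begin{theorem}\label{thm:gap}
Let the sites be erased independently with probability $p-\Delta$, where $\Delta\downarrow0$ and $N\Delta^2\to\infty$. Fix $\eps>0$, and let $d_*$ be given by \eqref{eq:dstar}. If $d\ge(1+\eps)d_*$, then $\PP(r=0)\to1$. If $d\le(1-\eps)d_*$, then $r\to\infty$ in probability.
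\end{theorem}

\begin{proof}
Put $Q=N\Delta^2$ and
\[
H=2\Gamma d_*=\frac{\sigma^2}{4\Delta}\ln Q.
\]
Since $N\Delta/\sqrt N\to\infty$, we have $\delta\to-\infty$ in probability. By Theorem~\ref{thm:general} and \eqref{eq:U-M}, it suffices to show that $M/H\to1$ in probability. The variables $\zeta_x$ in \eqref{eq:increments} are independent and bounded, with mean $-2\Delta$ and variance tending to $\sigma^2$. Fix $\eta\in(0,1)$.

For the upper bound, note that the equation $\EE e^{\lambda\zeta_x}=1$ has a root $\lambda=(1+o(1))4\Delta/\sigma^2$. Cut the ring into $O(Q)$ blocks of length at most $\Delta^{-2}$. For a given block, let $W_j$, $0\le j\le N$, be the sum of $j$ consecutive variables $\zeta_x$ starting at its first site. Doob's inequality for the martingale $e^{\lambda W_j}$ gives
\[
\PP\Bigl(\max_{j\le N}W_j\ge(1+\eta)H\Bigr)\le Q^{-1-\eta+o(1)}.
\]
The drift within a block is at most $2/\Delta=o(H)$ in absolute value. So the maximal form of Hoeffding's inequality gives, for some $\kappa>0$,
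\[
\PP\Bigl(\max_{j\le\Delta^{-2}}|W_j|\ge\eta H\Bigr)\le2e^{-\kappa\ln^2Q}.
\]
With probability tending to one, neither event occurs for any block. The sum over an arc starting in the block has the form $W_j-W_i$ or $W_N-W_i+W_{i'}$, where $i,i'\le\Delta^{-2}$. Hence $M\le(1+3\eta)H+O(1)$.

For the lower bound, put $H'=(1-\eta)H$ and $n=\lfloor H'/(2\Delta)\rfloor$. The event $W_n\ge H'$ requires a deviation of $(2+o(1))H'$ from the mean, and $\sqrt n\ll H'\ll n$. The moderate deviation estimate for the binomial distribution gives
\[
\PP(W_n\ge H')=\exp\Bigl(-(1+o(1))\frac{(2H')^2}{2\sigma^2n}\Bigr)=Q^{-1+\eta+o(1)}.
\]
The number of disjoint arcs of length $n$ in the ring is of order $Q/\ln Q$. With probability tending to one, at least one of them has sum at least $H'$. Thus $M\ge(1-\eta)H-O(1)$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS}
C.~H. Bennett, D.~P. DiVincenzo, and J.~A. Smolin, \emph{Capacities of quantum erasure channels}, Phys. Rev. Lett. \textbf{78} (1997), 3217--3220.

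\bibitem{Billingsley}
P.~Billingsley, \emph{Convergence of Probability Measures}, Wiley, New York, 1968.

\bibitem{BrownFawzi}
W.~Brown and O.~Fawzi, \emph{Short random circuits define good quantum error correcting codes}, arXiv:1312.7646.

\bibitem{Dalzell}
A.~M. Dalzell, N.~Hunter-Jones, and F.~G.~S.~L. Brand\~ao, \emph{Random quantum circuits anticoncentrate in log depth}, PRX Quantum \textbf{3} (2022), 010333.

\bibitem{Darmawan}
A.~S. Darmawan, Y.~Nakata, S.~Tamiya, and H.~Yamasaki, \emph{Low-depth random Clifford circuits for quantum coding against Pauli noise using a tensor-network decoder}, arXiv:2212.05071.

\bibitem{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and Their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{Fattal}
D.~Fattal, T.~S. Cubitt, Y.~Yamamoto, S.~Bravyi, and I.~L. Chuang, \emph{Entanglement in the stabilizer formalism}, arXiv:quant-ph/0406168.

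\bibitem{FulmanGoldstein}
J.~Fulman and L.~Goldstein, \emph{Stein's method and the rank distribution of random matrices over finite fields}, Ann. Probab. \textbf{43} (2015), 1274--1314.

\bibitem{Gullans}
M.~J. Gullans, S.~Krastanov, D.~A. Huse, L.~Jiang, and S.~T. Flammia, \emph{Quantum coding with low-depth random circuits}, Phys. Rev. X \textbf{11} (2021), 031066; arXiv:2010.09775.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{JHN}
C.~Jonay, D.~A. Huse, and A.~Nahum, \emph{Coarse-grained dynamics of operator and state entanglement}, arXiv:1803.00089.

\bibitem{KrollHelsen}
T.~Kroll and J.~Helsen, \emph{Error correction with brickwork Clifford circuits}, arXiv:2602.20900.

\bibitem{Kuiper}
N.~H. Kuiper, \emph{Tests concerning random points on a circle}, Nederl. Akad. Wetensch. Proc. Ser. A \textbf{63} (1960), 38--47.

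\bibitem{Liu}
G.~Liu, Z.~Du, Z.-W. Liu, and X.~Ma, \emph{Approximate quantum error correction with 1D log-depth circuits}, arXiv:2503.17759.

\bibitem{NRVH}
A.~Nahum, J.~Ruhman, S.~Vijay, and J.~Haah, \emph{Quantum entanglement growth under random unitary dynamics}, Phys. Rev. X \textbf{7} (2017), 031016.

\bibitem{NVH}
A.~Nahum, S.~Vijay, and J.~Haah, \emph{Operator spreading in random unitary circuits}, Phys. Rev. X \textbf{8} (2018), 021014.

\bibitem{Sauliere}
A.~Sauliere, G.~Lami, P.~Ribeiro, A.~De~Luca, and J.~De~Nardis, \emph{Error-correction transitions in finite-depth quantum channels}, arXiv:2603.20369.

\bibitem{WY}
A.~Wigderson and A.~Yehudayoff, \emph{Population recovery and partial identification}, Mach. Learn. \textbf{102} (2016), 29--56.

\bibitem{ZhouNahum}
T.~Zhou and A.~Nahum, \emph{Emergent statistical mechanics of entanglement in random unitary circuits}, Phys. Rev. B \textbf{99} (2019), 174205.

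\end{thebibliography}

\end{document}
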